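\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\ev}[2]{\langle #1|#2|#1\rangle}
\title{Stable construction of the density matrix in Gleason's theorem from the minimal number of rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gleason's theorem guarantees that a probability valuation on Hilbert space comes from a density matrix. Rajan and Visser wrote that matrix in terms of the valuation on $2d^2-d$ rays in complex dimension $d$, and on $d^2$ rays in real dimension $d$. Their formula does not amplify errors, but it uses about twice as many rays as necessary. We show that this redundancy can be removed at asymptotically no cost. In every large dimension, real or complex, we construct a minimal family of rays whose worst-case error amplification is $1+O(d^{-1/25}\sqrt{\ln d})$. No minimal family can go below $1$. We also give a closed-form reconstruction from a single Weyl--Heisenberg orbit, whose error amplification is bounded by one absolute constant for all complex $d\geq2$. Earlier results of both kinds required dimensions of special arithmetic form.

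\medskip\noindent
{\sc Keywords:} Gleason's theorem, density matrix, informationally complete measurements, mutually unbiased bases, block designs.
\end{abstract}

\section{Introduction}

Gleason's theorem~\cite{Gleason,Cooke,Richman,Busch,Caves} derives the density matrix and the Born rule from the additivity of probabilities on orthogonal subspaces. Building on Richman and Bridges~\cite{Richman}, Rajan and Visser~\cite{RV} turned this existence statement into a formula that involves finitely many rays. It is well known that fewer rays suffice, namely $d^2$ in the complex case and $d(d+1)/2$ in the real case~\cite{CFS,CPT}. The difficulty is to reach this minimum while keeping the reconstruction stable.

Stability is measured by a number $\lambda$, defined below, such that errors are amplified by at most $\lambda^{-1/2}$. The redundant family of~\cite{RV} has $\lambda=1$, and every minimal family has $\lambda<1$. In the complex case a symmetric informationally complete (SIC) measurement~\cite{Zauner,Renes} would be optimal. Despite much recent progress~\cite{AFK,RW}, we know of no unconditional proof that these exist in all dimensions.

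The closest unconditional results are the following.
\begin{itemize}
\itemsep0pt
\item Zhu and Wang~\cite{ZW} obtain $\lambda\to1$ along complex prime-power dimensions of characteristic at least $5$, and $\lambda\geq4/9$ for powers of $2$. For general $d$ their Weyl--Heisenberg orbits have $\lambda$ of order $d^{-3}$ or $d^{-5}$, according to parity.
\item Li~\cite{Li} raises the general Weyl--Heisenberg bound to order $d^{-2}$. Li also obtains a constant for squarefree $d$ with a bounded number of prime factors, all at least $5$.
\item In the real case, Casazza, Pinkham and Tuomanen~\cite{CPT} obtain $\lambda\geq1/2$ for $d\geq7$.
\end{itemize}

We shall give two constructions. The first is in closed form, and yields a Weyl--Heisenberg orbit with $\lambda$ bounded below by an absolute constant in every complex dimension. The second is our main result. It yields $\lambda\to1$ as $d\to\infty$ through \emph{all} integers, over both fields.

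\section{Statement of Gleason's theorem}

We need only the finite-dimensional version~\cite{Gleason}.

{\bf Theorem (Gleason):} \emph{Let $H$ be a real or complex Hilbert space of finite dimension $d\geq3$. Let $v$ be a nonnegative function on its subspaces, additive over orthogonal sums, with $v(H)=1$. Then there is a positive semidefinite matrix $\rho$ of unit trace such that the ray through any unit vector $\psi$ has valuation $v(\psi)=\ev{\psi}{\rho}$.}\hfill$\Box$

Put $\nu=1$ for a real space and $\nu=2$ for a complex one. In the real case ``Hermitian'' will mean real symmetric. The Hermitian matrices form a real vector space of dimension
\begin{equation}
D=d+\nu\binom d2 .
\end{equation}
We write $e_a$ for the standard basis vectors, $\|\cdot\|$ for the Euclidean and Hilbert--Schmidt norms, $\|\cdot\|_{\rm op}$ for the operator norm, and $\preceq$ for the positive semidefinite order. All implied constants are absolute.

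\section{Elementary observations}

For a finite family of unit vectors $\psi_i$ define
\begin{equation}
\lambda=\min\Big\{\sum_i\ev{\psi_i}{X}^2\;:\;X=X^\dagger,\ \|X\|=1\Big\}.
\end{equation}
To have $\lambda>0$ one needs at least $D$ vectors. We call a family \emph{minimal} if it has exactly $D$ vectors and $\lambda>0$. In that case $\lambda$ is the least eigenvalue of the Gram matrix $G_{ij}=|\langle\psi_i|\psi_j\rangle|^2$, and
\begin{equation}\label{eq:dual}
\rho=\sum_i v(\psi_i)\,Q_i,\qquad Q_i=\sum_j (G^{-1})_{ij}\,\proj{\psi_j}.
\end{equation}
If inaccurate values $\hat v_i$ are inserted in~\eqref{eq:dual}, the resulting matrix $\hat\rho$ obeys the sharp bound
\begin{equation}
\|\hat\rho-\rho\|^2\leq\frac1\lambda\sum_i\big(\hat v_i-v(\psi_i)\big)^2 .
\end{equation}
(The condition $\tr\rho=1$ can replace one valuation. Our families resolve the identity, so their $D$ valuations contain exactly $D-1$ independent numbers.)

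Rajan and Visser use the rays $e_a$ and $(e_a\pm e_b)/\sqrt2$, together with $(e_a\pm ie_b)/\sqrt2$ in the complex case. For these
\begin{equation}
\sum_i\ev{\psi_i}{X}^2=\|X\|^2+\frac\nu2\sum_{a<b}(X_{aa}+X_{bb})^2,
\end{equation}
so $\lambda=1$. Keeping only the plus signs gives the familiar minimal family~\cite{CFS,CPT}, but this is unstable. To see why, let $X$ be supported on the first row and column, with $X_{11}=1$, and choose its other entries so that all two-term rays have expectation zero. Then $\mathrm{Re}\,X_{1b}=-1/2$ for $b\neq1$, and hence $\lambda\leq2/(d+1)$.

There is also a known ceiling for minimal families~\cite{CPT}. We have $\tr\,G=D$ and $\sum_{ij}G_{ij}=\|\sum_i\proj{\psi_i}\|^2\geq D^2/d$. So the largest eigenvalue of $G$ is at least $D/d$, and
\begin{equation}\label{eq:ceiling}
\lambda\leq\frac{D-D/d}{D-1}=
\begin{cases} d/(d+1)&\text{(complex)},\\ (d+1)/(d+2)&\text{(real)}.\end{cases}
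\end{equation}
Equality requires $D$ equiangular lines. Over the reals, with $d>3$, this is impossible unless $d+2$ is an odd square~\cite{LS}.

\section{Closed-form construction for the density matrix}

Let the Hilbert space be complex, with coordinates indexed by $\mathbb Z_d$. Put $\omega=e^{2\pi i/d}$ and $h=\lfloor d/2\rfloor$. Let $p$ be the least prime exceeding $\max(d,3)$, so that $p\leq3d$. For $1\leq x,s\leq h$ and $t\in\mathbb Z_d$ define
\begin{equation}
u(x)=e^{i\pi/4}\,e^{2\pi i(x^3-h^3)/p},\qquad
W(s,t)=\sum_{x=1}^{h-s}u(x+s)\,\overline{u(x)}\,\omega^{tx}.
\end{equation}
Let $K$ be the largest of $\sqrt h$ and the numbers $|W(s,t)|$, and set
\begin{equation}
\varphi=e_0+\frac1{2K}\sum_{x=1}^h u(x)\,e_x,\qquad \phi=\frac{\varphi}{\|\varphi\|}.
\end{equation}
Finally, for $a,b,s,t\in\mathbb Z_d$, put
\begin{equation}
\psi_{ab}(x)=\omega^{bx}\phi(x-a),\qquad
A(s,t)=\sum_{x\in\mathbb Z_d}\phi(x+s)\,\overline{\phi(x)}\,\omega^{tx}.
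\end{equation}

\begin{theorem}\label{thm:WH}
For every $d\geq2$ the $d^2$ vectors $\psi_{ab}$ satisfy $\sum_{a,b}\proj{\psi_{ab}}=d\,I$. If $v(\psi)=\ev{\psi}{\rho}$, then
\begin{equation}\label{eq:closed}
\rho=\frac1{d^2}\sum_{j,s}\;|e_j\rangle
\left\{\sum_{a,b,t}v(\psi_{ab})\,\frac{\omega^{(j-a)t-bs}}{A(s,t)}\right\}\langle e_{j+s}| .
\end{equation}
Moreover $\lambda\geq d/(25K^2)\geq c_0$, where $c_0>0$ is an absolute constant.
\end{theorem}

Fourier inversion on a Weyl--Heisenberg orbit is standard~\cite{DPS}. Cubic phases go back to Alltop~\cite{Alltop}, and Zhu and Wang~\cite{ZW} add a small spike to them. Here the spike is dominant, and the cubic phase occupies only half of the cycle. This is what allows $p$ to differ from $d$.

We use the logarithm-free bound for quadratic exponential sums~\cite[Theorem 6]{FJK}, see also~\cite[Theorem 8]{Vaughan}. There is an absolute constant $K_0\geq1$ such that, for $p$ prime, $p\nmid a$, $\beta\in\mathbb R$ and $1\leq N\leq p$,
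\begin{equation}\label{eq:gauss}
\Big|\sum_{x=1}^N e^{2\pi i(ax^2/p+\beta x)}\Big|\leq K_0\sqrt p .
\end{equation}

\begin{proof}[\bf Proof]
The resolution of the identity follows by summing first over $b$ and then over $a$. For any Hermitian $X$,
\[
\ev{\psi_{ab}}{X}=\sum_s\omega^{bs}\sum_jX_{j,j+s}\,\phi(j+s-a)\,\overline{\phi(j-a)},
\]
and therefore
\begin{equation}
\sum_{a,b}\ev{\psi_{ab}}{X}\,\omega^{-bs-at}=d\,A(s,t)\sum_jX_{j,j+s}\,\omega^{-jt}.
\end{equation}
If $A$ has no zeros, Fourier inversion gives~\eqref{eq:closed}. Parseval's identity gives $\lambda\geq d\min|A|^2$.

Since $|A(-s,-t)|=|A(s,t)|$, it suffices to bound $\tilde A=\|\varphi\|^2A$ for $0\leq s\leq h$.
\begin{itemize}
\itemsep0pt
\item If $s=0$, then $|\tilde A|\geq1-h/(4K^2)\geq3/4$.
\item If $1\leq s<d/2$, no term wraps around the cycle. So $\tilde A=u(s)/(2K)+W(s,t)/(4K^2)$, and $|\tilde A|\geq1/(4K)$.
\item If $s=d/2$, only $x=0$ and $x=h$ contribute. So $\tilde A=(e^{i\pi/4}+(-1)^te^{-i\pi/4})/(2K)$, and $|\tilde A|=\sqrt2/(2K)$.
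\end{itemize}
As $K\geq1$ and $\|\varphi\|^2\leq5/4$, we have $|A|\geq1/(5K)$ everywhere.

Finally, $u(x+s)\overline{u(x)}=e^{2\pi i(3sx^2+3s^2x+s^3)/p}$ and $p\nmid3s$. So~\eqref{eq:gauss} gives $K\leq K_0\sqrt{3d}$, and we may take $c_0=1/(75K_0^2)$.
\end{proof}

\section{Asymptotically optimal construction for the density matrix}

The second construction gives up covariance, and in return approaches the ceiling~\eqref{eq:ceiling}.

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $d_0$ with the following property. In every real or complex dimension $d\geq d_0$, the deterministic construction below gives a minimal family $\psi_1,\dots,\psi_D$ with
\begin{equation}
\lambda\geq1-C\,d^{-1/25}\sqrt{\ln d}.
\end{equation}
Furthermore $\sum_i\kappa_i\proj{\psi_i}=I$, with positive weights obeying $|\kappa_iD/d-1|\leq Cd^{-1/25}\sqrt{\ln d}$.
\end{theorem}

The idea is to cover most pairs of coordinates exactly once by blocks of size $m$, and to put mutually unbiased bases on each block. These read off the covered entries of $\rho$ isometrically. But each basis wastes one valuation, since the sum over the basis is just the trace of $\rho$ on the block. We put that sum to use by adding a small multiple of one further vector, a \emph{passenger}, to every member of the basis. The passengers then supply the missing entries.

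That an admixture of order $m^{-1/4}$ can restore a missing direction is the mechanism in Zhu and Wang's repair of the Alltop state~\cite{ZW}. Small frames are placed on the blocks of a design in~\cite{FMT}. Modifying a transversal design to reach an arbitrary number of points is a classical technique, see~\cite{Wilson}.

We rely on four published results.
\begin{enumerate}
\itemsep0pt
\item[(R1)] If $m$ is a power of $4$, then $m$-dimensional space has $\mu=\nu m/2$ orthonormal bases that are unbiased to each other and to the standard basis~\cite{WF,CCKS}. That is, vectors from different bases have squared overlap $1/m$.
\item[(R2)] If $m\geq2$ is a power of $2$, then the projective plane over $\mathbb F_{8m}$ contains an explicit set of $m(8m-7)$ points that meets every line in $0$ or $m$ points~\cite{Denniston}.
\item[(R3)] For all large $x$ the interval $[x-x^{0.525},x]$ contains a prime~\cite{BHP}.
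\item[(R4)] For Hermitian $Z$, the map $Y\mapsto\tr\exp(Z+\ln Y)$ is concave on positive definite matrices~\cite{Lieb}.
\end{enumerate}
From now on $d$ is sufficiently large, and $m$ is the largest power of $4$ with $8m^2\leq d^{0.32}$. Thus $m$ is of order $d^{0.16}$. We refer to the $d$ coordinates as points.

\subsection{The blocks}

\begin{lemma}\label{lem:blocks}
There are an integer $w$ with $d/(8m)\leq w\leq d/m$, a family of $N\geq6wd/m$ sets of $m$ points (blocks), and a partition of the points into cells, such that:
\begin{enumerate}
\itemsep0pt
\item[(a)] two blocks share at most one point, and each point $a$ lies in $r_a\leq8w$ blocks;
\item[(b)] the graph $\Lambda$ of pairs that lie in no block has all degrees at most $2w$;
\item[(c)] each cell has at least $w$ points, and every pair within a cell belongs to $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
Put $M=m(8m-7)$. Let $n$ be the largest prime not exceeding $d/M$, and put $k=d-Mn$ and $w=mn$. By (R3) we have $k\leq M(d/M)^{0.525}\leq d^{0.677}$ and $n\geq\frac12d^{0.68}$. Hence $k\leq n$ and $M\leq n$. Also $mw\leq Mn\leq d\leq(M+1)n\leq8mw$.

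Call the elements of the set in (R2) \emph{labels}, and number them $0,\dots,M-1$. Fix an element of the plane outside this set. Among the lines that meet the set, call those through the fixed element special, and the others ordinary. Each label lies on one special line and on $8m$ ordinary lines. So there are $8M$ ordinary lines.

Name the points as follows. There are $Mn$ points $(i,x)$, where $i$ is a label and $x\in\mathbb Z_n$. There are $k$ extra points $z_0,\dots,z_{k-1}$, where $z_y$ has label $y\bmod M$. For $0\leq x,y<n$ form the transversal
\[
T_{xy}=\{(i,\,x+iy\bmod n):0\leq i<M\}.
\]
If $y<k$, replace its point of label $y\bmod M$ by $z_y$.

Each transversal has one point of each label. Two with the same $y$ can share only $z_y$. Two with different $y$ share at most one point, because $n\geq M$ is prime. Each point lies in at least $n-\lceil k/M\rceil$ and at most $n$ transversals.

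A block consists of the points of one transversal whose labels lie on one ordinary line. A cell consists of all points whose labels lie on one special line. Two lines share at most one label, so (a) and (c) follow. Since $Mn\geq3d/4$, the number of blocks is $N=8Mn^2\geq6wd/m$.

For (b), note that $8m(m-1)=M-m$. The number of points that share a block with a given point is therefore at least $(M-m)(n-\lceil k/M\rceil)\geq(M-m)n-k-M$. Its degree in $\Lambda$ is at most $w+2k+M\leq w+3n\leq2w$.
\end{proof}

By (a) and (b), every real vector $z$ satisfies
\begin{equation}\label{eq:incidence}
\sum_B\Big(\sum_{a\in B}z_a\Big)^2
=\sum_a(r_a-1)z_a^2+\Big(\sum_az_a\Big)^2-2\!\!\sum_{\{a,b\}\in\Lambda}\!\!z_az_b
\leq10w\|z\|^2+\Big(\sum_az_a\Big)^2 ,
\end{equation}
where $B$ runs over the blocks.

For Hermitian $X$, let $t$ be its vector of diagonal entries. Let $X_\Lambda$ be its part on the pairs in $\Lambda$, and $X_{\rm cov}$ its remaining off-diagonal part. Thus $\|X\|^2=\|t\|^2+\|X_\Lambda\|^2+\|X_{\rm cov}\|^2$.

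\subsection{The passengers}

Identify each cell, of size $c$ say, with $\mathbb Z_c$. On it take the Hartley matrix
\begin{equation}
U_{ab}=\frac1{\sqrt c}\Big(\cos\frac{2\pi ab}{c}+\sin\frac{2\pi ab}{c}\Big),
\end{equation}
and put $U_{ab}=0$ between different cells. Then $U$ is real, symmetric and orthogonal. Let $\sigma_{ab}=-1$ if $U_{ab}<0$, and $\sigma_{ab}=1$ otherwise. The passengers are the unit vectors
\begin{equation}\label{eq:passengers}
\frac{e_a+\frac18Ue_a}{\|e_a+\frac18Ue_a\|};\qquad
\frac{e_a+\sigma_{ab}e_b}{\sqrt2};\qquad
\frac{e_a+ie_b}{\sqrt2}\quad\text{(complex case only)}.
\end{equation}
We take one of the first kind for each point, and one of each other kind for each unordered pair in $\Lambda$. There are $d+\nu|\Lambda|$ passengers in all.

The next lemma says that they determine $X_\Lambda$ stably, and determine the diagonal with a large gain.

\begin{lemma}\label{lem:passengers}
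The passengers $\eta$ satisfy $\sum_\eta\proj\eta\preceq5wI$. For every Hermitian $X$,
\begin{equation}
\|X_\Lambda\|^2+w\|t\|^2\leq10^5\sum_\eta\ev{\eta}{X}^2 .
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
The first kind contributes at most $(8/7)^2(I+U/8)^2\preceq2I$ to the sum of projectors. Each other passenger contributes at most $\proj{e_a}+\proj{e_b}$, for a total of at most $4wI$. This proves the first claim.

Let $q$ be the vector of all the numbers $\ev{\eta}{X}$. The second and third kinds give
\[
q_{ab}=\tfrac12(t_a+t_b)+\sigma_{ab}\,\mathrm{Re}\,X_{ab}
\qquad\text{and}\qquad
\tfrac12(t_a+t_b)-\mathrm{Im}\,X_{ab}.
\]
Since $\sum_\Lambda(t_a+t_b)^2\leq4w\|t\|^2$, it follows that
\begin{equation}\label{eq:edges}
\|X_\Lambda\|\leq\sqrt2\,\|q\|+2\sqrt w\,\|t\| .
\end{equation}

Define $(\Theta t)_a=\sum_{b\neq a}|U_{ab}|(t_a+t_b)$. On a cell of size $c$ we have $|U_{ab}|\geq\sqrt{c/2}\;U_{ab}^2$ and $U_{ab}^2=(1+\sin(4\pi ab/c))/c$. The matrix $\sin(4\pi ab/c)$ has operator norm at most $\sqrt{2c}$, because it is the imaginary part of a matrix of Fourier columns, each used at most twice. So on that cell
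\begin{align*}
\sum_{a<b}U_{ab}^2(t_a+t_b)^2&=\sum_at_a^2+\sum_{a,b}U_{ab}^2t_at_b-2\sum_aU_{aa}^2t_a^2\\
&\geq\Big(1-\sqrt{2/c}-4/c\Big)\sum_at_a^2\geq\frac1{\sqrt2}\sum_at_a^2 .
\end{align*}
Now $t\cdot\Theta t=\sum_{a<b}|U_{ab}|(t_a+t_b)^2$. Summing over the cells, and using $c\geq w$, gives $\|\Theta t\|\geq\frac12\sqrt w\,\|t\|$.

Let $\theta_a$ be the expectation of $X$ in the unnormalized vector $e_a+\frac18Ue_a$. Expanding it, and eliminating $\mathrm{Re}\,X_{ab}$ from the cross term in favour of $q_{ab}$, gives
\[
\tfrac18(\Theta t)_a=-\theta_a+\big(1+\tfrac14U_{aa}\big)t_a+\tfrac14\sum_{b\neq a}|U_{ab}|\,q_{ab}+\tfrac1{64}(UXU)_{aa}.
\]
As vectors indexed by $a$, the four terms on the right have norms at most
\[
\tfrac{81}{64}\|q\|,\qquad\tfrac54\|t\|,\qquad\tfrac{\sqrt2}4\|q\|,\qquad\tfrac1{64}\big(\|t\|+\|X_\Lambda\|\big).
\]
The third bound is Cauchy--Schwarz. The fourth holds because $(UXU)_{aa}$ involves only entries of $X$ within a cell. With~\eqref{eq:edges} we obtain
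\[
\tfrac1{16}\sqrt w\,\|t\|\leq2\|q\|+2\|t\|+\tfrac1{32}\sqrt w\,\|t\| .
\]
Once $\sqrt w\geq128$, this gives $\sqrt w\,\|t\|\leq128\|q\|$. Then $\|X_\Lambda\|\leq258\|q\|$ by~\eqref{eq:edges}, and $128^2+258^2<10^5$.
\end{proof}

\subsection{The rays}

On each block place the $\mu$ bases of (R1). Index all $\mu N$ bases by $\gamma$. Write $f_{\gamma1},\dots,f_{\gamma m}$ for the vectors of basis $\gamma$, and $B(\gamma)$ for its block. Let $\Pi_B$ be the coordinate projection onto a block $B$.

The passengers must be spread evenly among these bases. We use Tropp's proof of the matrix Chernoff bound~\cite{Tropp}, made deterministic in the manner of~\cite{WX}.

\begin{lemma}\label{lem:greedy}
Fix positive semidefinite $J\times J$ matrices $A_1,\dots,A_\ell$. Suppose that at step $j$ we are offered a nonempty finite list of matrices $0\preceq Y\preceq I$ whose average is $\preceq A_j$. The list may depend on earlier choices. Choose $Y_j$ from it so as to minimize $\Phi_j=\tr\exp\sum_{i\leq j}(Y_i-2A_i)$. Then
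\[
\Big\|\sum_jY_j\Big\|_{\rm op}\leq\ln J+2\Big\|\sum_jA_j\Big\|_{\rm op}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Since $e^Y\preceq I+2Y$, the average of $e^Y$ over the list is $\preceq e^{2A_j}$. Apply (R4), the operator monotonicity of $\ln$, and the monotonicity of $\tr\exp$. They show that the average of $\tr\exp(Z+Y)$ is at most $\tr\exp(Z+2A_j)$, for any Hermitian $Z$. Taking $Z=\sum_{i<j}(Y_i-2A_i)-2A_j$ gives $\Phi_j\leq\Phi_{j-1}$. Hence $\Phi_\ell\leq\Phi_0=J$, and $\sum_j(Y_j-2A_j)\preceq(\ln J)I$.
\end{proof}

Put $L=2\ln d+30$. We apply the lemma twice.

First, assign the passengers one at a time to distinct bases. There are $\mu N\geq3\nu wd$ bases, and at most $d+\nu wd\leq\frac32\nu wd$ passengers. So at least half of the bases are always free. For a passenger $\eta$, list the matrices $\Pi_{B(\gamma)}\otimes\proj\eta$ with $\gamma$ free. Since $\sum_\gamma\Pi_{B(\gamma)}\preceq8\mu wI$ and $N\geq6w^2$, their average is at most $(3/w)\,I\otimes\proj\eta$. By Lemma~\ref{lem:passengers} these upper bounds sum to at most $15I$.

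Call a basis \emph{loaded} if it receives a passenger, and denote that passenger by $\eta_\gamma$. The sum of the chosen matrices is block diagonal with respect to the first tensor factor. So Lemma~\ref{lem:greedy} gives, for every point $a$,
\begin{equation}\label{eq:spread1}
\sum_{\gamma\ {\rm loaded},\ a\in B(\gamma)}\proj{\eta_\gamma}\preceq L\,I .
\end{equation}

Second, call the other bases \emph{spare}. Within each block, select one vector from each spare basis. Now the list consists of the $m$ projectors of that basis, its average is $\Pi_B/m$, and there are at most $\mu\leq m$ steps. Renumber so that the selected vector is $f_{\gamma m}$, and put $\eta_\gamma=f_{\gamma m}$. Lemma~\ref{lem:greedy} gives, for every block $B$,
\begin{equation}\label{eq:spread2}
\sum_{\gamma\ {\rm spare},\ B(\gamma)=B}\proj{\eta_\gamma}\preceq L\,\Pi_B .
\end{equation}

Now set
\begin{equation}
g=2\times10^4,\qquad\epsilon^2=\frac g{\sqrt m},\qquad\delta=\epsilon\sqrt L=O\big(d^{-1/25}\sqrt{\ln d}\big).
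\end{equation}
For large $d$ we have $\epsilon\leq\delta<1/3$. Up to a final normalization, our rays are
\begin{equation}\label{eq:rays}
\chi_{\gamma s}=f_{\gamma s}+\epsilon\,\eta_\gamma,\qquad
\begin{cases}1\leq s\leq m&\text{if $\gamma$ is loaded},\\ 1\leq s\leq m-1&\text{if $\gamma$ is spare}.\end{cases}
\end{equation}
Their number is exactly
\begin{equation}
(m-1)\mu N+d+\nu|\Lambda|=d+\nu\Big[N\binom m2+|\Lambda|\Big]=D .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix a Hermitian $X$, and put $\tau_B=\sum_{a\in B}t_a$. On its block, every entry of $f_{\gamma s}$ has squared modulus $1/m$. Therefore
\[
\ev{f_{\gamma s}}{X}=o_{\gamma s}+\tau_{B(\gamma)}/m,\qquad\sum_{s=1}^mo_{\gamma s}=0,
\]
where $o_{\gamma s}$ is the contribution of the off-diagonal entries.

On one block, the traceless Hermitian matrices that are diagonal in the basis $\gamma$ form a space of dimension $m-1$. By unbiasedness these $\mu$ spaces are mutually orthogonal, and consist of matrices with zero diagonal. Since $\mu(m-1)=\nu\binom m2$, they span all such matrices. Hence
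\begin{equation}\label{eq:mub}
\sum_\gamma\sum_{s=1}^mo_{\gamma s}^2=\|X_{\rm cov}\|^2 .
\end{equation}
Split $\ev{\chi_{\gamma s}}{X}=\alpha_{\gamma s}+\zeta_{\gamma s}$ into a main term and a cross term,
\[
\alpha_{\gamma s}=\ev{f_{\gamma s}}{X}+\epsilon^2\ev{\eta_\gamma}{X},\qquad
\zeta_{\gamma s}=2\epsilon\,\mathrm{Re}\,\langle f_{\gamma s}|X|\eta_\gamma\rangle .
\]

{\bf Loaded bases.}
Put $\bar t=\tr X/d$ and $\tau^0_B=\tau_B-m\bar t$, and let $X'=X+(\sqrt m\,\bar t/g)I$. For loaded $\gamma$,
\[
\sum_{s=1}^m\alpha_{\gamma s}^2-\sum_{s=1}^mo_{\gamma s}^2
=\Big(\frac{\tau_{B(\gamma)}}{\sqrt m}+g\ev{\eta_\gamma}{X}\Big)^2
=\Big(\frac{\tau^0_{B(\gamma)}}{\sqrt m}+g\ev{\eta_\gamma}{X'}\Big)^2 .
\]
The right side is at least $\frac12g^2\ev{\eta_\gamma}{X'}^2-(\tau^0_{B(\gamma)})^2/m$. The diagonal of $X'$ has squared norm at least $\|t\|^2+md\,\bar t^{\,2}/g^2$.

Sum over the loaded bases, of which each block has at most $m$. Apply Lemma~\ref{lem:passengers} to $X'$, and~\eqref{eq:incidence} to $z_a=t_a-\bar t$. Using $g^2/(2\times10^5)=2000$ and $mw\geq d/8$, we get
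\begin{equation}\label{eq:loaded}
\sum_{\gamma\ \rm loaded}\Big(\sum_{s=1}^m\alpha_{\gamma s}^2-\sum_{s=1}^mo_{\gamma s}^2\Big)
\geq2000\|X_\Lambda\|^2+1990\,w\|t\|^2+\frac{250}{g^2}(\tr X)^2 .
\end{equation}

{\bf Spare bases.}
Fix a spare basis and suppress its index. For $s<m$ we have $\alpha_s=o_s+\epsilon^2o_m+(1+\epsilon^2)\tau_B/m$, and $\sum_{s<m}o_s=-o_m$. Separating the mean of these $m-1$ numbers gives
\[
\sum_{s<m}\alpha_s^2=\sum_{s<m}o_s^2-\frac{o_m^2}{m-1}+(\xi+\beta)^2
\geq\sum_{s=1}^mo_s^2-2o_m^2+(\xi+\beta)^2,
\]
where
\[
\xi=\sqrt{m-1}\,\Big(\epsilon^2-\frac1{m-1}\Big)o_m,\qquad
\beta=\sqrt{m-1}\,(1+\epsilon^2)\frac{\tau_B}m .
\]
Since $2/(m-1)\leq\epsilon^2\leq1$, we have $\xi^2\geq g^2o_m^2/8$ and $\beta^2\leq4\tau_B^2/m$. Thus
\[
2o_m^2\leq\frac{16}{g^2}\,\xi^2\leq\frac{32}{g^2}\big[(\xi+\beta)^2+\beta^2\big]\leq(\xi+\beta)^2+\frac{128}{g^2}\,\frac{\tau_B^2}m .
\]
Summing over the spare bases, and applying~\eqref{eq:incidence} to $z=t$, gives
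\begin{equation}\label{eq:spare}
\sum_{\gamma\ \rm spare}\Big(\sum_{s<m}\alpha_{\gamma s}^2-\sum_{s=1}^mo_{\gamma s}^2\Big)
\geq-\frac{128}{g^2}\Big(10w\|t\|^2+(\tr X)^2\Big).
\end{equation}
Adding~\eqref{eq:mub}, \eqref{eq:loaded} and~\eqref{eq:spare}, we conclude that
\begin{equation}\label{eq:mainterm}
\|\alpha\|^2\geq\|X\|^2+8w\|t\|^2 .
\end{equation}

{\bf Cross terms.}
Each basis is orthonormal on its block, so
\[
\|\zeta\|^2\leq4\epsilon^2\sum_\gamma\|\Pi_{B(\gamma)}X\eta_\gamma\|^2
=4\epsilon^2\sum_a\;\sum_{\gamma:\,a\in B(\gamma)}|\langle\eta_\gamma|X|e_a\rangle|^2 .
\]
Apply~\eqref{eq:spread1} and~\eqref{eq:spread2}, and recall that the $r_a\leq8w$ blocks through $a$ overlap only in $a$. Then
\[
\|\zeta\|^2\leq4\delta^2\sum_a\Big(\|Xe_a\|^2+\sum_{B\ni a}\|\Pi_BXe_a\|^2\Big)
\leq4\delta^2\big(2\|X\|^2+8w\|t\|^2\big).
\]
By~\eqref{eq:mainterm} this gives $\|\zeta\|\leq3\delta\|\alpha\|$. Hence, for every Hermitian $X$,
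\begin{equation}\label{eq:floor}
\sum_{\gamma,s}\ev{\chi_{\gamma s}}{X}^2\geq(1-3\delta)^2\|X\|^2 .
\end{equation}

{\bf Normalization.}
Write the $d\times D$ matrix with columns~\eqref{eq:rays} as $F+E$, where $F$ has columns $f_{\gamma s}$ and $E$ has columns $\epsilon\eta_\gamma$. Then
\[
FF^\dagger=\mu\,\mathrm{diag}(r_a)-\sum_{\gamma\ \rm spare}\proj{\eta_\gamma}.
\]
By Lemma~\ref{lem:blocks}, $d-1-2w\leq(m-1)r_a\leq d-1$. Hence $\mu r_a=(D/d)(1+O(1/m))$. By~\eqref{eq:spread2} the subtracted sum is at most $8wL\,I$, and $wL\leq dL/m\leq\delta^2d$. Using Lemma~\ref{lem:passengers} as well,
\[
\|E\|_{\rm op}^2\leq\epsilon^2m\,(5w+8wL)=O(\delta^2d).
\]
It follows that $S=(d/D)(F+E)(F+E)^\dagger$ obeys $\|S-I\|_{\rm op}=O(\delta)$.

Put $R=S^{-1/2}$, list the vectors~\eqref{eq:rays} as $\chi_1,\dots,\chi_D$, and define
\begin{equation}
\psi_i=\frac{R\chi_i}{\|R\chi_i\|},\qquad\kappa_i=\frac dD\,\|R\chi_i\|^2 .
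\end{equation}
Then $\sum_i\kappa_i\proj{\psi_i}=RSR=I$, and $\|R\chi_i\|=1+O(\delta)$. Finally apply~\eqref{eq:floor} to $RXR$, whose norm is at least $(1-O(\delta))\|X\|$. This gives $\lambda\geq1-O(\delta)$, as claimed.\hfill$\Box$

\section{Two dimensions}

For a qubit, the existence of $\rho$ needs additivity on positive operator valued measures~\cite{Busch,Caves}. Granted this, Theorem~\ref{thm:WH} applies with $K=1$ and $\varphi=(1,\frac12e^{i\pi/4})$. Writing $v_{ab}=v(\psi_{ab})$ and using the Pauli matrices, formula~\eqref{eq:closed} becomes
\begin{align}
\rho=\frac I2&+\frac5{8\sqrt2}\,(v_{00}-v_{01}+v_{10}-v_{11})\,\sigma_x
+\frac5{8\sqrt2}\,(v_{00}-v_{01}-v_{10}+v_{11})\,\sigma_y\nonumber\\
&+\frac5{12}\,(v_{00}+v_{01}-v_{10}-v_{11})\,\sigma_z .
\end{align}
This uses four rays in place of the six in~\cite{RV}. It has $\lambda=16/25$, close to the ceiling $2/3$ attained by the regular tetrahedron.

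\section{Discussion}

Theorem~\ref{thm:main} and the ceiling~\eqref{eq:ceiling} show that the best stability of a minimal reconstruction tends to $1$ through all dimensions, over both fields. Asymptotically, about half as many rays as in~\cite{RV} give the same protection against errors. The arithmetic obstruction to real equiangular lines does not affect this limit.

There is also a statistical consequence. Measure $N_{\rm c}$ independent copies of a state with the effects $\kappa_i\proj{\psi_i}$ of Theorem~\ref{thm:main}. Let $\hat\rho$ be the average of $Q_i/\kappa_i$ over the observed outcomes. This estimator is unbiased by~\eqref{eq:dual}, and $\|Q_i\|^2=(G^{-1})_{ii}\leq1/\lambda$. So in the complex case, uniformly over all states,
\begin{equation}
\mathbb E\,\|\hat\rho-\rho\|^2\leq\frac1{N_{\rm c}\,\lambda\,\min_i\kappa_i^2}=\big(1+o(1)\big)\frac{d^2}{N_{\rm c}} .
\end{equation}
To leading order this equals the error $(d^2+d-1-\tr\rho^2)/N_{\rm c}$ of a SIC measurement, which is optimal for linear tomography~\cite{Scott}. It is obtained here with exactly $d^2$ outcomes, and without assuming that a SIC exists.

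The results have limitations. Theorem~\ref{thm:main} is asymptotic, and the threshold $d_0$ in our proof is far beyond laboratory dimensions. For a given moderate complex dimension, Theorem~\ref{thm:WH} supplies the directly computable bound $d/(25K^2)$. Also, we control the least eigenvalue of $G$, which governs reconstruction errors. In their prime-power dimensions, Zhu and Wang have a faster rate, and also control the largest eigenvalue outside the identity direction. We leave open whether such two-sided control is possible in every dimension, and whether $\lambda\to1$ can always be achieved by a Weyl--Heisenberg orbit.

\end{document}
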